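\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\ch}{ch}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}

\title[Cubic fourfolds of discriminant 30 and non-symplectic involutions]{Cubic fourfolds of discriminant 30 and Fano fixed loci of non-symplectic involutions}
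\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a very general cubic fourfold $Y$ of discriminant $30$ is stably birational to a smooth Fano eightfold $\Sigma$, which is a fixed component of a non-symplectic involution of an irreducible holomorphic symplectic manifold of K3$^{[8]}$ type. More precisely, $Y\times\PP^5$ is birational to $\Sigma\times\PP^1$. As a consequence, the $20$-dimensional family of Fano eightfolds of Flapan--Macr\`i--O'Grady--Sacc\`a has unirational members depending on $19$ parameters and stably rational members depending on $18$ parameters.
\end{abstract}
\maketitle

\section{Introduction}

An involution of an irreducible holomorphic symplectic (ihs) manifold is \emph{non-symplectic} if it changes the sign of the symplectic form. Its fixed locus is then a Lagrangian submanifold. A smooth cubic fourfold without planes is a component of such a locus, inside the Lehn--Lehn--Sorger--van Straten eightfold \cite{LLSvS}. Flapan--Macr\`i--O'Grady--Sacc\`a \cite{FMOS1,FMOS2} showed that this is the first case of a series: in each dimension $4k$ there are Fano manifolds of index three fixed by a non-symplectic involution of a manifold of K3$^{[4k]}$ type. We call them \emph{FMOS manifolds}.

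Here we show that the first two families of the series have stable birational types in common, along a divisor in each moduli space. On the side of cubic fourfolds this is the Hassett divisor $\cC_{30}$.

\subsection{Non-symplectic automorphisms and rationality of cubic fourfolds}

Billi--Grossi \cite{BG} computed the algebraic lattices of cubic fourfolds with a non-symplectic automorphism of order three. They proved rationality for two of the four families, and found no associated K3 surface for the general member of the other two, called $\phi_3^1$ and $\phi_3^5$. Later, Katzarkov--Kontsevich--Pantev--Yu \cite{KKPY} proved that a very general cubic fourfold is irrational, and Gu\'er\'e \cite{Guere} proved that a rational one has an associated K3 surface. This settles the two remaining families. According to \cite{OpenAI}, having an associated K3 surface does not imply rationality.

These methods say nothing about \emph{stable} rationality. For cubic threefolds the two notions differ: a very general one is not stably rational \cite{EGFS}, but some smooth ones are \cite{TZ}. For fourfolds, $\cC_{30}$ is a natural test case. Its very general member has no associated K3 surface \cite{Hassett} and so is irrational, while all its members have universally trivial $\mathrm{CH}_0$ \cite{Voisin}. It also contains the family $\phi_3^5$.

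We have not been able to decide whether these cubic fourfolds are stably rational. What we prove is that the question is equivalent to the same question for certain FMOS eightfolds. To our knowledge, no FMOS manifold of dimension greater than four was known to be stably rational, or even unirational.

\subsection{Contents of the paper}

Section~\ref{sec:prelim} collects known facts on cubic fourfolds, their Kuznetsov components and FMOS manifolds. In Section~\ref{sec:duality} we study a duality of the Kuznetsov component. In Section~\ref{sec:involutions} we use it to describe a cubic fourfold $Y$ of discriminant $30$, and an FMOS eightfold $\Sigma_Y$, as moduli spaces of stable objects with a skew form. In Section~\ref{sec:map} we compare the two spaces.

\begin{theorem}[see Theorem~\ref{thm:main}]
Let $Y$ be a very general cubic fourfold in $\cC_{30}$. There is an FMOS manifold $\Sigma_Y$ of dimension $8$ such that $Y\times\PP^5$ is birational to $\Sigma_Y\times\PP^1$.
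\end{theorem}

The proof also applies to some special members of $\cC_{30}$, including rational ones.

\begin{theorem}[see Corollary~\ref{cor:eightfolds}]
Among the FMOS eightfolds, there are members depending on $19$ parameters which are unirational with universally trivial $\mathrm{CH}_0$, and members $\Sigma$ depending on $18$ parameters for which $\Sigma\times\PP^1$ is rational.
\end{theorem}

The birational map is a Hecke modification along a spherical object $S$. Given a quotient $E$ of $S$ with a skew form, we embed the kernel in the dual of $S$ and take the new quotient. Modifications along spherical objects go back to Mukai and Markman \cite{MarkmanBN}, and ours is a form of the sublagrangian reduction of Witt theory \cite{Balmer}. The idea of realizing the involution by a derived dual comes from \cite{FMOS1}, where it is used on K3 surfaces. The main point here is that the quadratic equations normally imposed by a sublagrangian reduction are absent (Lemma~\ref{lem:vanishing}), so that the fibres are projective spaces.

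\section{Preliminaries}\label{sec:prelim}

We work over $\mathbb C$, and all cubic fourfolds are smooth.

\subsection{Cubic fourfolds and their lattices}

For a cubic fourfold $Y$, let $\eta_Y$ be the square of the hyperplane class and put $H^4_p(Y,\ZZ)=\eta_Y^\perp$. We write $A(Y)$ and $A_p(Y)$ for the lattices of Hodge classes in $H^4(Y,\ZZ)$ and $H^4_p(Y,\ZZ)$, and $T(Y)$ for the transcendental lattice. The divisor $\cC_d$ consists of those $Y$ for which $\eta_Y$ lies in a saturated rank two sublattice of $A(Y)$ of discriminant $d$.

\begin{definition}
We say that $Y$ \emph{satisfies} $(\star)$ if there is an orthogonal decomposition
\[A(Y)=\ZZ\eta_Y\oplus\ZZ\delta\oplus A',\]
where $\delta$ has square $10$ and every nonzero vector of $A'$ has square at least $8$.
\end{definition}

By \cite{Hassett}, $\cC_{30}$ is irreducible and its very general member satisfies $(\star)$ with $A'=0$. Under $(\star)$ every surface in $Y$ has degree divisible by three, so $Y$ contains no plane.

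\subsection{The Kuznetsov component}

The category
\[\cA=\{E\in D^b(Y) : H^*(E)=H^*(E(-1))=H^*(E(-2))=0\}\]
has Serre functor $[2]$ \cite{Kuznetsov}. By \cite{AT}, its topological K-theory $\widetilde H$, with the pairing $\langle\ ,\ \rangle=-\chi$, is an even unimodular lattice with a Hodge structure of K3 type. It contains a copy of $A_2$, and the Chern character identifies $A_2^\perp$ with $H^4_p(Y,\ZZ)(-1)$. We write $N\subset\widetilde H$ for the lattice of Hodge classes.

A line $\ell\subset Y$ determines an object $P_\ell\in\cA$ through the non-split triangle $\cO_Y(-1)[1]\to P_\ell\to I_\ell$, see \cite{KM,LPZ}. The classes
\[\lambda=[P_\ell]=[\cO_Y]-[\cO_Y(-1)]-[\cO_\ell],\qquad \mu=[\cO_\ell(1)]-[\cO_Y(1)]+4[\cO_Y]\]
form a basis of $A_2$, with $\lambda^2=\mu^2=2$ and $\langle\lambda,\mu\rangle=1$. Put $v=\pm(2\mu-\lambda)$, with the sign fixed below. Then
\[v^2=6,\qquad \langle v,\lambda\rangle=0,\qquad A_2=\{(m\lambda+pv)/2 : m\equiv p \bmod 2\}.\]

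\subsection{Stability conditions and moduli spaces}

We write a stability condition on $\cA$ as $\sigma=(Z,\cP)$, where $Z=\langle\Omega,-\rangle$ and $\Omega\in N\otimes\mathbb C$. By Serre duality, the class of a stable object has square at least $-2$.

Let $\cE$ be a family of objects of $\cA$ of class $u$ over a smooth projective curve $C$. In topological K-theory we can write
\begin{equation}\label{eq:beta}
[\cE]=u\boxtimes[\cO_C]+\beta\boxtimes[\cO_{\mathrm{pt}}],\qquad \beta\in\widetilde H.
\end{equation}

\begin{theorem}[see \cite{BLMS,BLMNPS,BM,LPZ}]\label{thm:stab}
\leavevmode
\begin{enumerate}
\item There is a stability condition $\bar\sigma$ for which $\operatorname{Re}\Omega$ and $\operatorname{Im}\Omega$ span $A_2\otimes\mathbb R$. The objects $P_\ell$ are $\bar\sigma$-stable of the same phase, and they identify $M_{\bar\sigma}(\lambda)$ with the variety of lines of $Y$.
\item Consider the set of $\Omega$ whose real and imaginary parts span a positive plane orthogonal to no class of square $-2$ in $N$. The connected component $\Stab^\dagger$ of $\bar\sigma$ is a covering space of a component of this set.
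\item Let $\sigma\in\Stab^\dagger$ and let $u\in N$ be primitive with $u^2\geq-2$. There are $\sigma$-semistable objects of class $u$. If they are all stable and $u^2>0$, their moduli space $M_\sigma(u)$ is a projective ihs manifold of K3$^{[n]}$ type with $2n=u^2+2$.
\item In the latter case the Mukai map is a Hodge isometry $\theta\colon u^\perp\to H^2(M_\sigma(u),\ZZ)$. We normalize it by $\theta(x)\cdot C=\langle\beta,x\rangle$. The divisor class $C\mapsto\operatorname{Im}(-Z(\beta)/Z(u))$ is ample.
\item If $Y$ contains no plane, its Lehn--Lehn--Sorger--van Straten eightfold is $M_{\bar\sigma}(u)$ for a class $u\in A_2$ of square $6$.
\end{enumerate}
\end{theorem}

Using the action of $\widetilde{\mathrm{GL}}{}_2^+(\mathbb R)$ and choosing the sign of $v$, we arrange that $\bar\sigma$ has $\Omega=\lambda+\sqrt{-1}\,v$ and that the $P_\ell$ have phase $0$.

\subsection{FMOS manifolds}

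\begin{theorem}[see \cite{FMOS1,FMOS2}]\label{thm:FMOS}
Let $X$ be of K3$^{[n]}$ type, with an ample class $L$ of square $2$ and divisibility $2$. There is a unique involution of $X$ which fixes $L$ and acts by $-1$ on $L^\perp\subset H^2(X,\ZZ)$. Its fixed locus has two connected components, of dimension $n$, and one of them is Fano of index three. If $X$ is the Lehn--Lehn--Sorger--van Straten eightfold of $Y$, the Fano component is $Y$ and the other one is of general type.
\end{theorem}

The Fano component is the FMOS manifold of $(X,L)$. The pairs $(X,L)$ have $20$ moduli, and our parameter counts refer to these pairs.

\section{A duality of the Kuznetsov component}\label{sec:duality}

In this section $Y$ is any cubic fourfold. For $E\in D^b(Y)$, with derived dual $E^\vee$, we set
\[E^*=E^\vee(-1)[1].\]
Since $\omega_Y=\cO_Y(-3)$, Serre duality shows that this operation preserves $\cA$.

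\begin{lemma}\label{lem:action}
We have $P_\ell^*\cong P_\ell$. The duality acts on $\widetilde H$ by $x^*=\langle x,\lambda\rangle\lambda-x$.
\end{lemma}
\begin{proof}
The object $P_\ell$ is the convolution of $\cO_Y\to\cO_\ell\to\cO_Y(-1)[3]$. Each arrow spans its space of morphisms, and the convolution is unique because $H^*(\cO_Y(-1))=0$. Its factors are $\cO_Y$, $\cO_\ell[-1]$ and $\cO_Y(-1)[1]$. The duality exchanges the outer two, and fixes the middle one since $\det N_{\ell/Y}=\cO_\ell(1)$. Hence $P_\ell^*\cong P_\ell$.

The duality is an isometry of $\widetilde H$. It is $-1$ on $A_2^\perp$, where Chern characters lie in $H^4_p$, and it fixes $\lambda$. It changes the sign of the rank and $v$ has rank $\pm6$, so $v^*=-v$.
\end{proof}

For $\sigma=(Z,\cP)$, let $\sigma^*$ be the stability condition with central charge $E\mapsto\overline{Z(E^*)}$ whose semistable objects of phase $\varphi$ form $\cP(-\varphi)^*$. This is a continuous involution of the space of stability conditions. By Lemma~\ref{lem:action}, it preserves the central charge when $\Omega=\lambda+\sqrt{-1}\,a$ with $a$ real and orthogonal to $\lambda$.

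\begin{proposition}\label{prop:invariance}
We have $\bar\sigma^*=\bar\sigma$.
\end{proposition}
\begin{proof}
Let $\cP_1,\cP_2$ be the two slicings, in either order. They have the same central charge $Z$, and each $P_\ell$ is stable of phase $0$ for both. An object of $\cP_i(\leq0)$ receives a nonzero map from only finitely many $P_\ell$, since these are among its stable factors.

We claim that $\cP_1(\leq0)\subset\cP_2(\leq1)$. Otherwise some $E\in\cP_1(\leq 0)$ lies in a triangle
\[G[j]\to E\to E',\qquad j\geq1,\quad 0\neq G\in\cP_2(0,1],\quad E'\in\cP_2(\leq j).\]
Consider the exact sequences
\[\Hom(P_\ell[j+1-k],E')\to\Ext^k(P_\ell,G)\to\Hom(P_\ell[j-k],E).\]
The outer terms vanish for every $\ell$ if $k\leq0$, and for general $\ell$ if $k=1$. For $k\geq2$ the middle term is dual to $\Hom(G,P_\ell[2-k])=0$. Thus $\chi(P_\ell,G)=0$, and it follows that $\Ext^k(P_\ell,G)=0$ for all $k$ and all $\ell$. Up to sign, $\theta([G])$ is the first Chern class of the complex on $M_{\bar\sigma}(\lambda)$ with fibres $R\Hom(P_\ell,G)$, so it vanishes. Then $[G]=0$, contradicting $Z(G)\neq0$.

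Now let $E\in\cP_1(\leq0)$. By the claim there is a triangle $A\to E\to B$ with $A\in\cP_2(0,1]$ and $B\in\cP_2(\leq0)\subset\cP_1(\leq1)$. Therefore $A\in\cP_1(\leq0)$. Taking left orthogonals in $\cP_1(\leq-1)\subset\cP_2(\leq0)$ gives $A\in\cP_1(>-1)$. So $A$ lies in both $\cP_1(-1,0]$ and $\cP_2(0,1]$, and its central charge forces $A=0$. By symmetry the two t-structures agree, and hence so do the stability conditions.
\end{proof}

A morphism $F\to F^*[j]$ is the same as a bilinear form $F\otimes F\to\cO_Y(-1)[j+1]$. With $\Sym^2$ and $\wedge^2$ of complexes defined by the Koszul sign rule, we have
\[\Hom(F,F^*[j])=H^{j+1}\bigl((\Sym^2F^\vee)(-1)\bigr)\oplus H^{j+1}\bigl((\wedge^2F^\vee)(-1)\bigr).\]
We call the elements of the two summands \emph{symmetric} and \emph{skew}. Recall that $\Sym^2-\wedge^2$ is the Adams operation $\psi^2$.

\begin{lemma}\label{lem:trace}
For $x\in\widetilde H$ we have $\chi\bigl(\psi^2(x^\vee)(-1)\bigr)=3\langle x,\lambda\rangle$. Consequently, if $F\in\cA$ and $m=\langle[F],\lambda\rangle$, then
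\[\chi\bigl((\wedge^2F^\vee)(-1)\bigr)=\tfrac12\bigl(m^2-3m-[F]^2\bigr).\]
\end{lemma}
\begin{proof}
Both sides of the first formula are additive and vanish on $A_2^\perp$. By Serre duality the left side equals $\chi(\psi^2(x)(-2))$. From $\ch(\cO_\ell)=[\ell]-\frac12[\mathrm{pt}]$ we get $\chi(\psi^2(\cO_\ell)(k))=8k+4$. The left side is therefore $0-6+12=6$ for $x=\lambda$, and $4-1+0=3$ for $x=\mu$, as required. The second formula follows, because
\[\chi\bigl((F^\vee\otimes F^\vee)(-1)\bigr)=\langle[F],[F]^*\rangle=m^2-[F]^2.\qedhere\]
\end{proof}

\section{Induced involutions in discriminant 30}\label{sec:involutions}

From now on $Y$ satisfies $(\star)$. The lattices $N$ and $A(Y)$ have the same discriminant up to sign, namely that of $T(Y)$. Hence
\[N=A_2\oplus\ZZ\delta\oplus A'(-1),\]
where now $\delta^2=-10$.

\subsection{An invariant stability condition}

For $x=(m\lambda+pv)/2+q\delta+y\in N$, with $y\in A'(-1)$, define
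\[r(x)=\langle\lambda,x\rangle=m,\qquad d(x)=\tfrac1{15}\langle5v+3\delta,x\rangle=p-2q.\]
We will often use the congruence
\begin{equation}\label{eq:parity}
r\equiv d\pmod 2.
\end{equation}

\begin{lemma}
There is $\sigma\in\Stab^\dagger$ with central charge $r+\sqrt{-1}\,d$ and $\sigma^*=\sigma$.
\end{lemma}
\begin{proof}
For $0\leq t\leq3/5$, the classes $\lambda$ and $v+t\delta$ span a positive plane. A nonzero class $x\in N$ orthogonal to it has the form $pv+q\delta+y$ with $|p|\leq|q|$, so $x^2\leq-4q^2+y^2\leq-4$. The path $\lambda+\sqrt{-1}\,(v+t\delta)$, followed by a rescaling of the imaginary part, therefore lifts to $\Stab^\dagger$ starting at $\bar\sigma$. By Proposition~\ref{prop:invariance} and uniqueness of lifts, the lifted path is fixed by the duality.
\end{proof}

We fix this $\sigma=(Z,\cP)$ and write $M(u)=M_\sigma(u)$. Subobjects and quotients are taken in the abelian category $\cH=\cP(-\frac12,\frac12]$, on which $r\geq0$. The objects with $r=0$ form $\cP(\frac12)$; we call them \emph{torsion}, and the nonzero ones have $d>0$. We call the objects of $\cP(-\frac12,\frac12)$ \emph{torsion-free}. They are closed under subobjects and under the duality. A torsion-free object with $r=1$ is stable.

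Consider the primitive classes
\[v,\qquad w=3v+2\delta,\qquad s=\lambda-v-\delta,\qquad s^*=\lambda+v+\delta.\]
Their squares are $6$, $14$, $-2$, $-2$, and
\begin{equation}\label{eq:numbers}
s-v=s^*-w,\qquad \chi(s,v)=6,\qquad \chi(s^*,w)=2.
\end{equation}

The classes $v$ and $w$ have $(r,d)=(0,2)$. By \eqref{eq:parity}, every object of $\cH$ in one of these classes is simple in $\cH$, hence stable. So $M(v)$ and $M(w)$ are ihs manifolds, of dimensions $8$ and $16$.

The class $s$ has $(r,d)=(2,0)$. By Theorem~\ref{thm:stab} it contains a semistable object $S\in\cH$, which is stable by \eqref{eq:parity}. Then $S^*$ is also stable of phase $0$.

\begin{lemma}\label{lem:vanishing}
For $T=S$ and $T=S^*$ we have $H^*\bigl((\wedge^2T^\vee)(-1)\bigr)=0$.
\end{lemma}
\begin{proof}
The objects $T$ and $T^*$ are stable of the same phase and are not isomorphic. So $\Ext^*(T,T^*)$ is concentrated in degree $1$. The Euler characteristic of its skew part vanishes by Lemma~\ref{lem:trace}, since $4-6+2=0$.
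\end{proof}

\subsection{The fixed loci}

Let $u\in\{v,w\}$. By Theorem~\ref{thm:stab}(4), the class $L=\theta(\lambda)$ is ample on $M(u)$. It has square $2$, and it has divisibility $2$ because $(\lambda+u)/2\in\widetilde H$.

Since $\sigma^*=\sigma$, the rule $E\mapsto E^*[1]$ defines an involution $\tau$ of $M(u)$. Dualizing a quasi-universal family changes the sign of the $H^2(M(u))$-component of its Chern character, and so does the shift. Hence $\tau^*\theta(x)=\theta(x^*)$, and $\tau$ is the involution of Theorem~\ref{thm:FMOS}.

For a fixed point $E$, the space $\Hom(E,E^*[1])$ has dimension one, so it is either symmetric or skew. This gives a decomposition of the fixed locus as $\Fix^+(u)\sqcup\Fix^-(u)$. Both parts are closed by semicontinuity, so they are unions of components.

\begin{proposition}\label{prop:fixed}
The canonical class of $\Fix^\pm(u)$ is numerically $\pm3L$. In particular, the FMOS eightfold $\Sigma_Y$ of $(M(w),L)$ lies in $\Fix^-(w)$. Moreover $\Fix^-(v)\cong Y$.
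\end{proposition}
\begin{proof}
Let $C\to\Fix^\epsilon(u)$ be a morphism from a smooth projective curve. By Tsen's theorem it comes from a family $\cE$ on $Y\times C$. After a finite cover of $C$ and a twist by a line bundle on $C$, the forms on the fibres come from a form $\cE\otimes\cE\to\cO_Y(-1)[2]\boxtimes\cO_C$. If $\pi$ is the projection to $C$, then
\[R\pi_*R\mathcal Hom(\cE,\cE)\cong\cR^+\oplus\cR^-,\]
where $\cR^+=R\pi_*\bigl((\Sym^2\cE^\vee)(-1)\bigr)[2]$ and $\cR^-=R\pi_*\bigl((\wedge^2\cE^\vee)(-1)\bigr)[2]$. The left side has cohomology sheaves $\cO_C$, $T_{M(u)}|_C$, $\cO_C$, so $\deg\cR^++\deg\cR^-=0$. On the other hand $\psi^2(\cO_{\mathrm{pt}}^\vee)=-2[\cO_{\mathrm{pt}}]$. So \eqref{eq:beta} and Lemma~\ref{lem:trace} give
\[\deg\cR^+-\deg\cR^-=-6\langle\beta,\lambda\rangle=-6\,L\cdot C.\]
Thus $\deg\cR^\pm=\mp3\,L\cdot C$.

The differential of $\tau$ sends a class in $\Ext^1(E,E)$ to minus its adjoint. The tangent bundle of $\Fix^\epsilon(u)$ therefore pulls back to the first cohomology sheaf of $\cR^{-\epsilon}$, which has degree $-\deg\cR^{-\epsilon}=-3\epsilon\,L\cdot C$. This proves the first two assertions.

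The Weyl group of $A_2$ acts on $\widetilde H$ by Hodge isometries, and is transitive on the classes of square $6$ in $A_2$ up to sign. By Theorem~\ref{thm:stab}(5) and the Torelli theorem \cite{MarkmanTorelli}, $(M(v),L)$ is thus the polarized Lehn--Lehn--Sorger--van Straten eightfold of $Y$. The last assertion now follows from Theorem~\ref{thm:FMOS}.
\end{proof}

\section{The birational map}\label{sec:map}

\subsection{Skew forms on quotients}

The next lemma exchanges quotients of $S$ and quotients of $S^*$.

\begin{lemma}\label{lem:key}
Let $T$ be $S$ or $S^*$, and let $0\to K\xrightarrow{\,i\,}T\to E\to0$ be exact in $\cH$. The space of skew morphisms $E\to E^*[1]$ is isomorphic to the space of morphisms $j\colon K\to T^*$ for which the form
\[K\otimes K\xrightarrow{\,i\otimes j\,}T\otimes T^*\to\cO_Y(-1)[1]\]
is skew.
\end{lemma}
\begin{proof}
Represent $E^\vee\to T^\vee\to K^\vee$ by a termwise split exact sequence of bounded complexes of vector bundles. This gives an exact sequence of complexes
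\[0\to\wedge^2E^\vee\to\wedge^2T^\vee\to T^\vee\otimes K^\vee\to\Sym^2K^\vee\to0.\]
Let $Q$ be the image of the middle arrow. By Lemma~\ref{lem:vanishing}, $H^1(Q(-1))$ is isomorphic to $H^2((\wedge^2E^\vee)(-1))$, which is the first space of the statement. Since $K$ is torsion-free, both $K$ and $K^*$ lie in $\cH$. Hence $H^0((\Sym^2K^\vee)(-1))\subset\Hom(K,K^*[-1])=0$. So $H^1(Q(-1))$ is also the kernel of
\[\Hom(K,T^*)=H^1\bigl((T^\vee\otimes K^\vee)(-1)\bigr)\to H^1\bigl((\Sym^2K^\vee)(-1)\bigr).\]
This map sends $j$ to the symmetric part of the form in the statement.
\end{proof}

\subsection{Morphisms from the spherical object}

Put $b_q=(\lambda+v)/2+q(v+\delta)$. We have
\begin{equation}\label{eq:bq}
b_q^2=2+6q-4q^2,\qquad \langle s,b_q\rangle=4q-2,\qquad \langle b_0,b_1\rangle=5.
\end{equation}

\begin{lemma}\label{lem:rankone}
Let $B$ be torsion-free with $(r,d)=(1,1)$.
\begin{enumerate}
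\item The class of $B$ is $b_0$, $b_1$ or $b_2$.
\item Every nonzero morphism from $S$ or $S^*$ to $B$ is surjective.
\item The dimension of $\Hom(S,B)$ is at most $2$ if $[B]=b_0$, and at most $1$ if $[B]=b_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $[B]=b_q+y$ with $y\in A'(-1)$, and $[B]^2\geq-2$. Since $b_q^2\leq4$, condition $(\star)$ forces $y=0$. Then $0\leq q\leq2$ by \eqref{eq:bq}.

(2) The image has $r=1$. It has $d\geq0$, being a quotient of a stable object of phase $0$, and so $d\geq1$ by \eqref{eq:parity}. The cokernel is then torsion with $d\leq0$, hence zero.

(3) Let $h=\dim\Hom(S,B)>0$, and let $G$ be the kernel of the evaluation map $S^{\oplus h}\to B$. Then $d(G)=-1$ and $\Hom(S,G)=0$. A nonzero subobject of $S^{\oplus h}$ has $d\leq0$, with equality only if it is a sum of copies of $S$. So all nonzero subobjects of $G$ have $d\leq-1$, and $G$ is stable. Therefore $(hs-[B])^2\geq-2$. By \eqref{eq:bq}, this reads $h^2-2h-2\leq0$ for $b_0$ and $h^2+2h-3\leq0$ for $b_1$.
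\end{proof}

\begin{lemma}\label{lem:six}
For every $E\in M(v)$ we have $R\Hom(S,E)=\mathbb C^6$, in degree zero.
\end{lemma}
\begin{proof}
By stability and Serre duality, only $\Hom$ and $\Ext^1$ can be nonzero. By \eqref{eq:numbers} and Serre duality, it is enough to exclude a non-split extension $0\to S\to G\to E\to0$.

Such a $G$ is torsion-free, because $E$ is simple. It has $(r,d)=(2,2)$, and it is not stable because $[G]^2=(\lambda-\delta)^2=-8$. So there is an exact sequence $0\to B\to G\to B'\to0$, where $B$ and $B'$ are torsion-free with $r=1$, and $d(B')\leq1$. The map $S\to B'$ is nonzero, since $B'$ is not a quotient of $E$. Hence $d(B')\geq 0$, and \eqref{eq:parity} gives $d(B)=d(B')=1$. By Lemma~\ref{lem:rankone}(1), the coefficient of $\delta$ in $[B]+[B']$ is non-negative. This contradicts $[G]=\lambda-\delta$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{theorem}\label{thm:main}
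If $Y$ satisfies $(\star)$, then $Y\times\PP^5$ is birational to $\Sigma_Y\times\PP^1$.
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:fixed} and Lemma~\ref{lem:six},
\[\Gamma=\{(E,[a]) : E\in\Fix^-(v),\ 0\neq a\in\Hom(S,E)\}\]
is an \'etale locally trivial $\PP^5$-bundle over $Y$. Since $\operatorname{Br}(Y)=0$, it is birational to $Y\times\PP^5$.

The space $M(w)$ has a universal family, because $\langle w,\mu\rangle=\pm9$ and $\langle w,\delta\rangle=-20$ are coprime. For $F\in M(w)$, the complex $R\Hom(S^*,F)$ lies in degrees $0$ and $1$. By \eqref{eq:numbers}, the generic dimension $h$ of $\Hom(S^*,F)$ on $\Sigma_Y$ is thus at least $2$. Let $\Gamma'$ be the variety of pairs $(F,[a'])$ with $0\neq a'\in\Hom(S^*,F)$, over the open subset of $\Sigma_Y$ where this dimension is $h$. It is birational to $\Sigma_Y\times\PP^{h-1}$, so $\dim\Gamma'=7+h\geq9$.

Let $(F,[a'])\in\Gamma'$. As $F$ is simple, $a'$ is surjective; let $j\colon K\hookrightarrow S^*$ be its kernel. Since $F\in\Fix^-(w)$, Lemma~\ref{lem:key} gives a nonzero morphism $i\colon K\to S$, unique up to a scalar, such that the form on $K$ defined by $i$ and $j$ is skew. By uniqueness, $i$ varies algebraically on $\Gamma'$. It is injective exactly when its cone is a stable object of phase $\frac12$, which is an open condition. Let $\Gamma^\circ\subset\Gamma'$ be the corresponding open subset.

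\smallskip
\emph{Step 1: $\Gamma^\circ$ is not empty.} Suppose that $i$ is not injective at some point of $\Gamma'$, and let $A$ and $I$ be its kernel and image. Both have $r=1$, and both have $d<0$ since they are subobjects of $S^*$ and $S$. As $d(K)=-2$, we get $d(A)=d(I)=-1$.

Put $B=I^*$. The dual of $I\hookrightarrow S$ is a morphism $p\colon S^*\to B$, surjective by Lemma~\ref{lem:rankone}(2). The morphism $i^*\colon S^*\to K^*$ is the composite of $p$ and the inclusion $I^*\hookrightarrow K^*$. Since our form is skew and $i$ vanishes on $A$, the morphism $i^*\circ j$ vanishes on $A$ too. So $j(A)\subset\ker p$, and equality holds because both have $(r,d)=(1,-1)$. We obtain exact sequences
\begin{equation}\label{eq:degenerate}
0\to A\to S^*\to B\to0,\qquad 0\to B^*\to B\to F\to0,
\end{equation}
and $a'$ is the composite of the two surjections. The second sequence gives $[B]=(\lambda+w)/2=b_1$, and then the first gives $[A]=b_0^*$.

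Now assume that $\Gamma^\circ$ is empty. The object $A$ is the unique stable factor of class $b_0^*$ of the semistable object $K$. Sending $(F,[a'])$ to $A$ therefore defines a rational map $f\colon\Gamma'\dashrightarrow M(b_0^*)$ to an ihs fourfold.

By \eqref{eq:degenerate}, a point in the fibre over $A$ is determined by a point of $\PP\Hom(A,S^*)$, which gives $B$, and a point of $\PP\Hom(B^*,B)$. The space $\Hom(A,S^*)=\Hom(S,A^*)$ has dimension at most $2$ by Lemma~\ref{lem:rankone}(3). For the other space we use the exact sequence
\[\Hom(B^*,S^*)\to\Hom(B^*,B)\to\Ext^1(B^*,A).\]
The left term is $\Hom(S,B)$, of dimension at most $1$ by the same lemma. The objects $B^*$ and $A$ are stable of the same phase and are not isomorphic, so the right term has dimension $\langle b_0,b_1\rangle=5$. The fibres of $f$ thus have dimension at most $1+5=6$, and its image has dimension at least $3$.

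A symplectic form on a fourfold cannot vanish on a subvariety of dimension at least $3$. Pulling it back by $f$ therefore gives a nonzero holomorphic $2$-form on $\Sigma_Y\times\PP^{h-1}$. This is impossible on a Fano manifold.

\smallskip
\emph{Step 2: $\Gamma^\circ$ is birational to $\Gamma$.} For a point of $\Gamma^\circ$, let $a\colon S\to E$ be the cokernel of $i$. By \eqref{eq:numbers}, $E\in M(v)$. Apply Lemma~\ref{lem:key} to $0\to K\to S\to E\to0$. The existence of $j$ shows that $E$ has a nonzero skew form, so $E\in\Fix^-(v)$. The space of these forms has dimension one, so the same lemma shows that $(E,[a])$ determines $j$ up to a scalar. Hence it determines $(F,[a'])$.

We have obtained an injective morphism $\Gamma^\circ\to\Gamma$. The source has dimension $7+h\geq9$, and the target is irreducible of dimension $9$. So $h=2$ and the morphism is birational.
\end{proof}

\subsection{Consequences}

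\begin{corollary}\label{cor:eightfolds}
\leavevmode
\begin{enumerate}
\item The FMOS eightfolds $\Sigma_Y$ depend on $19$ parameters. They are unirational and have universally trivial $\mathrm{CH}_0$.
\item Among them there are eightfolds depending on $18$ parameters for which $\Sigma_Y\times\PP^1$ is rational.
\end{enumerate}
\end{corollary}
\begin{proof}
The transcendental lattice of $M(w)$ is Hodge isometric to $T(Y)(-1)$. So each pair $(M(w),L)$ arises from at most countably many cubics, and we may count parameters on the side of $Y$.

(1) Cubic fourfolds are unirational, and those in $\cC_d$ with $4\nmid d$ have universally trivial $\mathrm{CH}_0$ by \cite{Voisin}. Both properties are stable birational invariants of smooth projective varieties.

(2) Embed $\langle10\rangle\oplus\langle14\rangle$ primitively in the summand $U^{\oplus2}$ of $H^4_p\cong U^{\oplus2}\oplus E_8^{\oplus2}\oplus A_2$. It has no vector of square $2$ or $6$. By the description of the image of the period map \cite{Laza,Looijenga}, it is the lattice $A_p(Y)$ of the very general member of an $18$-dimensional family of cubics. Since it lies in a unimodular summand, $A(Y)=\ZZ\eta_Y\oplus A_p(Y)$. These cubics satisfy $(\star)$ and lie in $\cC_{42}$. Every cubic fourfold in $\cC_{42}$ is rational \cite{RS}, and Theorem~\ref{thm:main} applies.
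\end{proof}

\begin{corollary}
At least one of the following holds.
\begin{enumerate}
\item Some FMOS eightfold is not stably rational, although it is unirational and has universally trivial $\mathrm{CH}_0$.
\item Every cubic fourfold in $\cC_{30}$ is stably rational. In particular, a very general cubic fourfold with an automorphism of type $\phi_3^5$ is stably rational but not rational.
\end{enumerate}
\end{corollary}
\begin{proof}
If (1) fails, then a very general member of $\cC_{30}$ is stably rational, by Theorem~\ref{thm:main} and Corollary~\ref{cor:eightfolds}. So every member is, because stable rationality specializes in smooth projective families \cite{NS}.

Let $Y$ be very general with an automorphism of type $\phi_3^5$. By \cite{BG}, $A(Y)=\ZZ\eta_Y\oplus A_p(Y)$, and $A_p(Y)$ has a basis containing two vectors of square $4$ and product $1$. Their sum is primitive of square $10$, so $Y\in\cC_{30}$. Finally, $Y$ has no associated K3 surface \cite{BG}, so it is irrational \cite{Guere}.
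\end{proof}

\end{document}
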